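# A Short Analysis of the Greedy Spiral Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiral trees connect targets to a source along logarithmic spirals and are used to lay out flow maps. Buchin, Speckmann and Verbeek proved that a greedy sweep finds a spiral tree at most twice as long as the optimum, also among spiral monotone obstacles. Their sweep takes $O((n+M)\log(n+M))$ time for $n$ targets and obstacles with $M$ vertices. We give a simpler, self-contained proof of this theorem. The factor 2 follows from one invariant: on the sweep circle, the arc spanned by any two neighboring reachable intervals contains a point of the optimal tree. The same induction covers the cases with and without obstacles.

## 1 Introduction

A flow map shows how people or goods travel from one place to many others. It is easiest to read when its lines merge smoothly, do not cross, and keep clear of important parts of the map. Buchin, Speckmann and Verbeek [1] turned these wishes into a Steiner tree problem, whose solutions underlie the layout method in [8].

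The input is a *root* $r$, distinct *terminals* $t_1,\dots,t_n$, and an angle $0<\alpha<\pi/2$. There may also be *obstacles*. These are pairwise disjoint simple polygons, with $M$ vertices in total, that contain neither the root nor a terminal. The *free space* $P$ is the plane minus the interiors of the obstacles.

A path is *angle-restricted* if its direction never deviates by more than $\alpha$ from the direction to $r$. A *flux tree* connects all terminals to $r$ by angle-restricted edges in $P$; we assume that one exists. It is a *spiral tree* if its edges consist of segments of logarithmic spirals, along which the deviation is exactly $\alpha$. An obstacle is *spiral monotone* if its boundary is formed by two angle-restricted paths from its outermost to its innermost point.

**Related work.** Finding a shortest spiral tree is NP-hard [1], as is finding a shortest rectilinear Steiner arborescence [7]. For the rectilinear problem without obstacles, Rao *et al.* [6] gave a greedy 2-approximation. The greedy rule and the plan of comparing two trees level by level go back to them. Ramnath [5] considered rectangular obstacles. Later papers treat several non-crossing arborescences [2] and forests with several roots [3].

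The closest work is [1], which contains the only proof for spiral trees that we know of. It fixes a circle around the root and selects two witness terminals for each branch of the greedy tree that crosses it. The intervals reachable from these witnesses are grouped by the points of the optimal tree that they contain. Using the planarity of the greedy tree, the groups are then pruned until each has at most four members. The argument is afterwards carried over to obstacles.

Our comparisons and section references concern the arXiv version of [1]. We could not consult the proofs in its journal version or in [6], and we claim no priority for the rectilinear case without obstacles.

**Results and organization.** We prove the approximation theorem of [1, Sections 4.3 and 5.3] in full. The greedy spiral tree is a 2-approximation if all obstacles are spiral monotone (Theorem 1). It can be computed in $O((n+M)\log(n+M))$ time for arbitrary obstacles (Theorem 2).

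Section 2 collects elementary facts about angle-restricted paths. Section 3 contains the new argument. We follow the optimal tree during the sweep, so we need no witness terminals, no pruning, and no appeal to planarity. Section 4 bounds the running time. There we recover paths by walking backward through the sweep, which replaces the accessibility relation and the subdivision by parents that [1] adapts from Mitchell [4].

Several ingredients come from [1]: logarithmic coordinates, integration over circles, the idea of Lemma 2, the cutting of obstacle edges, and the reverse sweep that removes dead ends. We prove everything that we use.

## 2 Spiral trees

Place $r$ at the origin. To the point with polar coordinates $(R,\phi)$ we assign

$$\text{the time } s=-\ln R \qquad\text{and}\qquad \text{the position } x=\phi\cot\alpha \pmod{\omega},$$

where $\omega=2\pi\cot\alpha$. A path that deviates by $\gamma$ from the direction to $r$ has $|d\phi/ds|=\tan\gamma$. So the angle-restricted paths are the graphs of 1-Lipschitz functions $x(s)$, spirals have slope $\pm1$, and the root lies at $s=\infty$. To compare positions we lift $x$ continuously to $\mathbb R$. *Left* means smaller $x$.

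Let $\mathcal C_R$ be the circle of radius $R$ around $r$. An edge from radius $R_1$ to radius $R_2$ has length at least $R_1-R_2$. If it consists of spiral segments, its length is exactly $\sec(\alpha)(R_1-R_2)$. Hence the length of a spiral tree $T$ satisfies

$$L(T)\ \ge\ \sec(\alpha)\int_0^\infty |T\cap\mathcal C_R|\,dR. \tag{1}$$

For flux trees the same holds without the factor $\sec(\alpha)$.

A *route* of a point $u$ is an angle-restricted path in $P$ from $u$ to $r$. We say that $u$ *reaches* $p$ if some route of $u$ passes through $p$. By the Arzelà–Ascoli theorem, the points reached by $u$ form a closed set. The following observation lets us work with routes in place of spirals.

**Observation 1.** *Any part of a route of a terminal can be replaced by a path in $P$ that has the same endpoints and consists of finitely many spiral segments.*

**Proof.** Where the route touches an obstacle, the interior of that obstacle is locally a connected sector, so it lies on one side of the route. Thus near each point of the route, at least one side is free. By the Lipschitz condition, two points of the route can be joined by two spiral segments on either side of it. Cut the route finely enough and replace each portion on a free side. A final portion in an obstacle-free disk around $r$ can be replaced by one spiral. For the rest, finitely many cuts suffice by compactness. ∎

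**Lemma 1.** *A point $u$ that has a route has a leftmost route $a_u$ and a rightmost route $b_u$. If a route $f$ of any point satisfies $f\le b_u$ at some time, then it does so at all later times. The same holds for $f\ge a_u$.*

**Proof.** Lift all routes of $u$ to start at the same position, and let $b_u$ be their pointwise supremum. It is 1-Lipschitz and $P$ is closed, so it is a route. If $f$ passed to the right of $b_u$, we could follow $b_u$ up to a point where they meet and then follow $f$. This would give a route of $u$ that exceeds $b_u$. The case of $a_u$ is symmetric. ∎

From the time of $u$ onward, everything that $u$ reaches at time $s$ lies in the circular interval $I_u=[a_u(s),b_u(s)]$. Both ends of $I_u$ are reached. The next lemma is the only place where the shape of the obstacles matters.

**Lemma 2.** *If all obstacles are spiral monotone, then $u$ reaches every point $p\in I_u$ that has a route.*

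**Proof.** Walk radially outward from $p$. When an obstacle blocks the walk, follow its boundary outward to its outermost point, and then continue radially. In reverse, this walk is an angle-restricted path in $P$. It starts between $a_u$ and $b_u$, which coincide at the time of $u$, so it meets one of them. Follow that route from $u$ to the meeting point, then the reversed walk to $p$, and then a route of $p$. ∎

Without obstacles both lemmas are immediate, since $a_u$ and $b_u$ are the two spirals through $u$.

## 3 Approximating spiral trees

### 3.1 The greedy spiral tree

The algorithm of [1] shrinks a circle $\mathcal C$ toward $r$ and maintains a set of *active* nodes, which is initially empty. An *event* occurs at a point $p\in\mathcal C$ that is a new terminal or is reached by two active nodes. If $p$ is not a terminal, we call the event a *join*. Both kinds are handled by one rule.

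> Connect every active node that reaches $p$ to $p$. Deactivate these nodes and activate $p$.

Simultaneous events are handled one at a time, in any order. Each join lowers the number of active nodes, so there are at most $n-1$ joins. Close to $r$ every node reaches all of $\mathcal C$, so a single node remains, and we connect it to $r$. Drawing the edges by Observation 1 gives the *greedy spiral tree* $G$.

Let $k(R)$ be the number of active nodes after all events at radius $R$ have been handled. Each of them has one edge leading inward from $\mathcal C_R$, so

$$L(G)=\sec(\alpha)\int_0^\infty k(R)\,dR. \tag{2}$$

These edges meet $\mathcal C_R$ in distinct points, since a common point would be another event. Hence $G$ is planar, however its edges are drawn.

### 3.2 The approximation factor

Assume that all obstacles are spiral monotone, and fix any flux tree $T$. Suppose that $k\ge2$ nodes are active. We call their intervals *ordered* if they can be numbered and lifted as $I_i=[a_i,b_i]$ such that

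$$\cdots\le a_i\le b_i\le a_{i+1}\le b_{i+1}\le\cdots,\qquad\text{where } I_{i+k}=I_i+\omega .$$

Two neighboring intervals and the gap between them form a *window* $[a_i,b_{i+1}]$. There are $k$ windows on $\mathcal C$.

**Lemma 3.** *Whenever at least two nodes are active, their intervals are ordered and every window contains a point of $T$.*

**Proof.** We use induction along the sweep.

*Between events* the ends of the intervals move continuously, and an equality $b_i=a_{i+1}$ causes an event. So the intervals remain ordered. Take a point of $T$ in the window $[a_i,b_{i+1}]$ and follow its route in $T$. By Lemma 1 it stays in that window.

Now consider an event at $p$ after which at least two nodes are active. By Lemma 2, the event removes exactly the intervals that contain $p$ and puts the interval $\{p\}$ in their place. So the intervals are ordered afterwards, also if there was only one before. We need to check only the two windows that end in $p$, since all others are unchanged.

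*Terminal.* Both windows contain $p$, which is a point of $T$.

*Join.* The removed intervals are $I_i,\dots,I_j$, with $i<j$ and $b_i=p=a_j$. The two windows are therefore

$$[a_{i-1},p]=[a_{i-1},b_i]\qquad\text{and}\qquad[p,b_{j+1}]=[a_j,b_{j+1}].$$

Both were already windows before the event (see Figure 1). ∎

```
before    [=====]    [=======p=======]    [=====]
windows   |<---------------->|<---------------->|
after     [=====]            p            [=====]
```
*Figure 1: A join creates no new window.*

**Theorem 1.** *If all obstacles are spiral monotone, then $L(G)\le 2L(T)$ for every spiral tree $T$, and $L(G)\le2\sec(\alpha)L(T)$ for every flux tree $T$.*

**Proof.** We claim that $k(R)\le 2\,|T\cap\mathcal C_R|$ for every $R>0$. If $k(R)=1$, then some terminal lies on or outside $\mathcal C_R$, so $T$ meets $\mathcal C_R$. If $k(R)\ge2$, then $b_i<a_{i+1}$ for all $i$, since no event is pending. So each point of $\mathcal C_R$ lies in at most two windows. By Lemma 3 each of the $k(R)$ windows contains a point of $T$, and the claim follows. Now integrate over $R$ and apply (1) and (2). ∎

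## 4 Computing the greedy spiral tree

As in [1], operations on spirals, circles and line segments take constant time. Without obstacles the implementation follows from Lemma 3. We keep the ordered intervals in a balanced search tree. A priority queue holds the terminals and the times at which neighboring intervals touch. There are $O(n)$ insertions and deletions, and each edge can be drawn with at most two spiral segments. This takes $O(n\log n)$ time.

We now allow arbitrary obstacles. A spiral path through a narrow corridor needs many turns, so their number cannot be bounded in terms of $n$ and $M$. The output must therefore be a compact description of $G$, as it is in [1]. We report the nodes of $G$ and an angle-restricted path for each edge. Observation 1 expands these paths into spirals.

### 4.1 Sweeping a region

A *wall* is a straight or spiral segment that is the graph of a monotone function $x(s)$, with either $|x'|\le1$ or $|x'|>1$ throughout its interior. Its endpoints are *corners*. We cut each obstacle edge at its point nearest to $r$, and at the at most two points where it makes the angle $\alpha$ with the line to $r$. This divides the boundary of $P$ into $O(M)$ walls.

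Let $D$ be any closed region bounded by $O(M)$ walls that meet only at corners. A *$D$-path* is an angle-restricted path in $D$. We run the greedy rule with "$u$ reaches $p$" read as "there is a $D$-path from $u$ to $p$".

For each active node $u$ we maintain closed arcs of $\mathcal C$, the *pieces* labeled $u$. An end of a piece is *free* and moves away from the piece at unit speed, unless a wall prevents this. In that case the end is *bound* and moves with the wall. By the slope condition on walls, a bound end can become free only at a corner.

A balanced search tree holds the walls and ends on $\mathcal C$ in cyclic order, and each active node has a list of its pieces. A priority queue holds the *stops*: the terminals, the corners, and the points where two neighbors in the order run into each other. At a stop $p$ we do the following.

1. If $p$ is a terminal or lies in pieces with different labels, apply the greedy rule. Delete all pieces of the deactivated nodes and create the piece $\{p\}$.
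2. Repair the order at $p$. Replace the walls that end at $p$ by those that start there. Merge pieces that touch at $p$, cut the result at the new walls, and drop any part that cannot continue in $D$. Mark each end at $p$ as free or bound.

After each change we update the stops of the affected neighbors.

**Lemma 4.** *The pieces labeled $u$ consist of exactly those points of $\mathcal C$ to which there is a $D$-path from $u$. The sweep takes $O((n+M)\log(n+M))$ time and yields $D$-paths for all its edges, with $O(n+M)$ segments in total.*

**Proof.** Ends are created or freed only at terminals, joins and corners. This happens $O(1)$ times per terminal, join and wall, and thus $O(n+M)$ times in all. At any other stop, a free end meets a wall and becomes bound, or two ends with the same label meet and disappear. In the latter case two pieces merge, a piece closes up into the full circle, or a wall squeezes a piece out. So there are $O(n+M)$ stops and changes, each of which takes logarithmic time.

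A $D$-path from $u$ can neither overtake a free end nor pass a wall. Hence it stays in the pieces labeled $u$.

For the converse, call the region swept by a piece between two consecutive stops that involve it a *cell*. There are $O(n+M)$ cells, and we record them during the sweep. A cell is an annulus or has two monotone sides, neither of which moves away from the piece faster than at unit speed.

From any point of a cell, walk backward in time at constant position. If a side blocks the walk, follow that side. Forward in time a blocking side moves away from the piece, so its slope is at most 1 in absolute value. The walk is therefore a reversed $D$-path. After at most two segments it arrives at the initial arc of the cell. This arc is either $u$ itself or is covered by earlier cells labeled $u$, where we continue. So the walk ends at $u$.

One such walk for each edge yields the required paths. Each cell is used at most once, since it has one label and each node has one outgoing edge. ∎

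### 4.2 Removing dead ends

A path in $P$ may lead to a point from which the root is out of reach. We therefore sweep the set $Q$ of all points that have a route. Every route lies in $Q$, and every $Q$-path extends to a route. So $u$ reaches $p$, in the sense of Section 2, exactly if there is a $Q$-path from $u$ to $p$.

**Theorem 2.** *For arbitrary obstacles, the greedy spiral tree can be computed in $O((n+M)\log(n+M))$ time.*

**Proof.** The Lipschitz condition and the definition of a wall are symmetric in time. So we can run the sweep outward in $D=P$, with one label and no terminals. We start with one piece, the boundary of a small obstacle-free disk around $r$, and stop beyond the farthest terminal. By the proof of Lemma 4, the pieces sweep out exactly the part of $Q$ between these two circles. Their ends trace its boundary as $O(M)$ walls, each of which is a spiral segment or part of a wall of $P$.

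Next we run the sweep inward in $D=Q$, with the terminals. By Lemma 4 it performs exactly the events of Section 3.1 and finds the corresponding edges. For the last edge, take a point of a remaining piece inside the obstacle-free disk. Walk back from it to the last active node, and connect it radially to $r$. Both sweeps stay within the stated time. ∎
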